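\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Large cables of a knot are not ribbon unless the knot is infinitely solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a knot $K$ lies in every term of the Cochran--Orr--Teichner filtration as soon as one sufficiently large $(p,1)$-cable of $K$ is homotopy ribbon, by showing that the longitude of $K$ dies in the group of the disk.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

This paper gives a version of Miyazaki's theorem on non-ribbon cables in which the companion is arbitrary and the winding number is large. A knot is \textit{homotopy ribbon} if it bounds a locally flat disk in $B^4$ such that the knot group surjects onto the group of the disk complement. All ribbon knots have this property. Using the monodromy criterion of Casson and Gordon \cite{cg83}, Miyazaki \cite{miyazaki} proved that the $(2n,1)$-cables of a fibered, negative amphichiral knot with irreducible Alexander polynomial do not have it. These cables became test cases for the slice-ribbon conjecture. Dai, Kang, Mallick, Park, and Stoffregen \cite{dkmps} showed that the first of them, the $(2,1)$-cable of the figure-eight knot, is not smoothly slice. See \cite{acmps, kpt} for further results on nonsliceness, and \cite{ar, hp} for recent work on ribbon concordances of cables.

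Behind these examples lies a general question: if $K_{p,1}$ is slice, or even ribbon, must $K$ be slice? It is known that $K$ is then slice in a $\ZZ[1/p]$-homology ball \cite{cfhh}. This can be far from sliceness. The figure-eight knot is slice in a $\ZZ[1/2]$-homology ball \cite{kawauchi}, although its Arf invariant is nonzero. Miyazaki's argument detects the difference, but it needs a fibration.

Call a knot \textit{infinitely solvable} if it is $(n)$-solvable for every $n$ in the sense of Cochran, Orr, and Teichner \cite{cot}. Such a knot is algebraically slice, and its Casson--Gordon obstructions and all the higher-order obstructions of \cite{cot} vanish. Topologically slice knots are infinitely solvable, and we know of no published counterexample to the converse. We prove:

\begin{thm}\label{thm:main1}
For every knot $K$ there is an integer $p_0$ with the following property. If $K_{p,1}$ is homotopy ribbon for some $p \geq p_0$, then $K$ is infinitely solvable.
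\end{thm}
\noindent
Thus a failure of solvability at any finite level prevents all but finitely many of the knots $K_{p,1}$ from being ribbon. No assumption is made on the geometry, Alexander polynomial, or concordance order of $K$. For instance, the theorem applies to the negative amphichiral knots which Cochran, Harvey, and Leidy \cite{chl} found arbitrarily deep in the filtration.

The first step of the proof works in the full fundamental group of the disk complement, rather than in a solvable quotient. This also yields a converse to the slicing construction of Cochran, Friedl, and Teichner \cite{cft}, and shows that a single companion can control an entire satellite operator:

\begin{thm}\label{thm:main2}
For every pattern $P$ there is an integer $n_0$ with the following property. If $P(T_{2,2n+1})$ is homotopy ribbon for some $n \geq n_0$, then $P(J)$ is topologically slice for every knot $J$.
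\end{thm}

These results fall short of answering the general question in three ways. They assume that the satellite is homotopy ribbon and not merely slice. Theorem~\ref{thm:main1} says nothing about small $p$, so it does not contain \cite{miyazaki} or \cite{dkmps}. Finally, its conclusion is infinite solvability rather than sliceness; see Remark~\ref{rem:surgery}.

\section{General overview}\label{sec:2}

Manifolds are oriented, and $4$-manifolds are topological. We write $E_K$ for the exterior of $K$, $M_K$ for its $0$-surgery, and $\mu, \lambda$ for its meridian and longitude. A \textit{ribbon filling} of a closed connected $3$-manifold $M$ is a compact $4$-manifold $X$ with $\partial X = M$ and $H_*(X) \cong H_*(S^1)$, such that $\pi_1(M) \to \pi_1(X)$ is onto. The exterior of a homotopy ribbon disk is a ribbon filling of the $0$-surgery.

A homomorphism $\phi$ from $\pi_1(M)$ to a countable group has a Cheeger--Gromov invariant $\rho(M,\phi) \in \R$. We use the following standard facts; see \cite[Section 5]{cot} and \cite{cha}.
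\begin{enumerate}
\item[(R1)] The invariant changes sign with the orientation of $M$, and is unchanged when $\phi$ is composed with an injection.
\item[(R2)] If $W$ is a compact $4$-manifold with a homomorphism $\pi_1(W) \to \Gamma$, then the $\rho$-invariants of the components of $\partial W$ sum to $\sign^{(2)}_\Gamma(W) - \sign(W)$.
\item[(R3)] For fixed $M$, the number $|\rho(M,\phi)|$ is bounded independently of $\phi$ and of its target \cite{chg}.
\item[(R4)] If the target is $\ZZ/d$, then $\rho$ is the average of the Atiyah--Singer invariants of its $d$ characters. If $\phi \colon \pi_1(M_K) \to \ZZ$ is abelianization, then $\rho$ is the average of the Levine--Tristram signature of $K$ over the circle \cite{cot2}.
\end{enumerate}

Playing (R3) against a large signature is an idea of Cochran and Teichner \cite{ct}. It is usually applied to homomorphisms that are abelian on the piece of $M$ being varied. Here we have no such control, since the homomorphism is the one induced by an unknown disk. Section~\ref{sec:3} gives an estimate valid for every homomorphism: twisting $N$ times along a curve contributes a multiple of $N$ to $\rho$, and this multiple vanishes only when the curve is killed. The $0$-surgery on $K_{p,1}$ involves $p$ twists along $\lambda$. It follows that $\lambda$ is null-homotopic in any ribbon filling once $p$ is large.

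Section~\ref{sec:4} uses this to split the group of the filling, modulo its largest perfect subgroup, as $H *_{\mu = y^p} \langle y \rangle$. Here $H$ is a quotient of $\pi_1(M_K)$. We then build a spin $4$-manifold bounded by $M_K$ over $H$. In Section~\ref{sec:5} we show that its equivariant intersection form is stably hyperbolic. The idea of filling $M_K$ over the group of a disk is borrowed from Friedl and Teichner \cite{ft}.

A Hermitian form over a group ring is \textit{hyperbolic} if it is a finite orthogonal sum of copies of $\left(\begin{smallmatrix} 0&1\\1&0 \end{smallmatrix}\right)$. It is \textit{stably hyperbolic} if it becomes hyperbolic after adding a hyperbolic form. It is \textit{even} if the square of every element can be written as $a + \bar a$. The intersection form of a spin $4$-manifold over a torsion-free group is even. Indeed, the non-identity terms of a square pair off under $g \mapsto g^{-1}$, and the sum of all its coefficients is an even integer.

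We will verify solvability as follows.

\begin{lem}\label{lem:criterion}
Let $W$ be a compact connected spin $4$-manifold with $\partial W = M_K$. Let $\pi_1(W) \to H$ be a homomorphism with perfect kernel whose restriction to $\pi_1(M_K)$ is onto. Suppose that $H$ is torsion-free and $H_*(H) \cong H_*(S^1)$. If the intersection form on $H_2(W;\ZZ H)$ is stably hyperbolic, then $K$ is infinitely solvable.
\end{lem}
\begin{proof}
Put $\pi = \pi_1(W)$. By the definition in \cite{cot}, the spin manifold $W$ is an $(n)$-solution if two conditions hold. First, $H_1(M_K) \to H_1(W)$ is an isomorphism. Second, $H_2(W;\ZZ[\pi/\pi^{(n)}])$ contains two dual families of classes, each with vanishing intersections and self-intersections, which together map to a basis of $H_2(W)$.

The first condition holds because $H_1(W) = H_1(H) = \ZZ$. Since $H_1(W;\ZZ H) = 0$ and $H_2(H) = H_3(H) = 0$, the spectral sequence of the $H$-cover gives
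\begin{equation}\label{eq:coinv}
H_2(W) \cong \ZZ \otimes_{\ZZ H} H_2(W;\ZZ H).
\end{equation}
After summing with copies of $S^2 \times S^2$, the module $H_2(W;\ZZ H)$ has a hyperbolic basis. Its self-intersections vanish, because over a torsion-free group they are determined by the intersection form. A perfect subgroup of $\pi$ lies in every $\pi^{(n)}$. So this basis can be pushed forward to $\pi/\pi^{(n)}$, where it supplies the two families.
\end{proof}

\section{Analysis of large twists}\label{sec:3}

\subsection{A uniform estimate}
Fix a closed connected $3$-manifold $Y$ and a framed link $c_1, \ldots, c_k$ in $Y$, with meridians $m_j$ and longitudes $\ell_j$. For $N \in \ZZ^k$, let $Y(N)$ be the result of $1/N_j$-surgery on each $c_j$. Thus the $j$th new solid torus has meridian $m_j + N_j \ell_j$, and its core is homotopic to $\ell_j$. Given a homomorphism $\phi$ from $\pi_1(Y(N))$ to a countable group, let $d_j \in \{1, 2, \ldots, \infty\}$ be the order of $\phi(\ell_j)$.

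\begin{thm}\label{thm:twist}
There is a universal function $s \colon \{1, 2, \ldots, \infty\} \to \R$ with $|s(d)| = \frac13 (1 - d^{-2})$, and a constant $C$ depending only on $Y$ and the framed link, such that
\[
\Big| \rho(Y(N), \phi) - \sum_j N_j\, s(d_j) \Big| \leq C
\]
for all $N$ and all $\phi$.
\end{thm}

\begin{proof}
Let $B_e$ be the result of $1/e$-surgery on a fiber of $T^2 \times S^1$, with the product framing. This is a circle bundle over the torus. Its fiber $z$ is central and of infinite order, so $z$ has order exactly $d$ in $\Lambda_{e,d} = \pi_1(B_e)/\langle z^d \rangle$. (For $d = \infty$ no quotient is taken.) Let $r(e,d)$ be the $\rho$-invariant of $B_e$ over $\Lambda_{e,d}$. Reflecting the base shows that $r(-e,d) = -r(e,d)$. We first prove that
\begin{equation}\label{eq:compare}
\Big| \rho(Y(N), \phi) - \sum_j r(N_j, d_j) \Big| \leq C_0,
\end{equation}
where $C_0$ is independent of $N$ and $\phi$.

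For each $j$, glue $B_{-N_j} \times I$ to $Y(N) \times I$ by identifying the corresponding surgery solid tori in the top boundaries. Write $m'$ for the meridian of the surgered fiber in $T^2 \times S^1$. We use the identification
\[
\ell_j \mapsto z, \qquad m_j + N_j \ell_j \mapsto -(m' - N_j z),
\]
which takes $m_j$ to $-m'$. The result is a cobordism $V$ from $Y(N) \sqcup \bigsqcup_j B_{-N_j}$ to a manifold $Y'$. This $Y'$ is obtained from $Y$ by replacing each framed neighborhood $D^2 \times c_j$ with the product of a punctured torus and $c_j$. In particular, $Y'$ does not depend on $N$.

Let $\Gamma$ be the target of $\phi$. Amalgamate $\Gamma$ successively with the groups $\Lambda_{-N_j, d_j}$, identifying $\phi(\ell_j)$ with $z$. These elements have the same order, so all the factors embed in the resulting group. By van Kampen's theorem, the given homomorphisms extend over $V$.

Up to homotopy, $V$ is obtained from its lower boundary by attaching $k$ one-cells and $k$ two-cells. Classes coming from the boundary lie in the radical of the intersection form. Hence the ordinary and $L^2$-signatures of $V$ are each at most $k$ in absolute value. Now \eqref{eq:compare} follows from (R1), (R2), and (R3) applied to $Y'$.

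Apply \eqref{eq:compare} to two fibers in $Y = T^2 \times S^1$, for which $Y(e,e') = B_{e+e'}$. We obtain
\[
|r(e+e', d) - r(e,d) - r(e',d)| \leq C_1
\]
with $C_1$ independent of $e$, $e'$, and $d$. Thus $r(\,\cdot\,,d)$ is a quasimorphism on $\ZZ$. The limit $s(d) = \lim_{e \to \infty} r(e,d)/e$ therefore exists, and $|r(e,d) - e\, s(d)| \leq C_1$. This proves the estimate. It remains to evaluate $s$ on examples.

Let $d$ be finite, and let $c$ be a meridian of the $0$-framed unknot. Then $Y(e)$ is $(-e)$-surgery on the unknot. Suppose $e$ is a positive multiple of $d$. For $0 < i < d$, the character $c \mapsto \exp(2\pi \sqrt{-1}\, i/d)$ has Atiyah--Singer invariant $1 - 2e\, i(d-i)/d^2$, up to one overall sign \cite[Lemma 3.1]{cg78}. Averaging and letting $e \to \infty$ gives
\[
|s(d)| = \frac{2}{d^3} \sum_{i=1}^{d-1} i(d-i) = \frac13 (1 - d^{-2}).
\]

For $d = \infty$, let $u = T_{2,1}$ be the unknot drawn as a closed $2$-braid, with meridian $m$ and axis $c$. Surgery on $c$ with coefficient $-1/n$ turns $u$ into $T_{2,2n+1}$ and raises its framing by $4n$. Surgery on $m$ with coefficient $1/(4n)$ lowers the framing by $4n$. So for the link $(m,c)$ in $Y = M_u$ we have
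\begin{equation}\label{eq:torus}
M_{T_{2,2n+1}} = Y(4n, -n).
\end{equation}
Both curves have infinite order in homology. The average signature of $T_{2,2n+1}$ has absolute value $2n(n+1)/(2n+1)$. Letting $n \to \infty$ gives $|3 s(\infty)| = 1$.
\end{proof}

\begin{lem}\label{lem:ribbonbound}
There is a constant $C'$, depending only on $Y$ and the framed link, with the following property. If $X$ is a ribbon filling of $Y(N)$ and $d_j$ is the order of $\ell_j$ in $\pi_1(X)$, then $|\sum_j N_j\, s(d_j)| \leq C'$.
\end{lem}
\begin{proof}
Take $L^2$-Betti numbers over the infinite group $\pi_1(X)$. Then $b_0^{(2)}(X) = b_4^{(2)}(X) = 0$. The pair $(X, \partial X)$ is $1$-connected, so duality gives $b_3^{(2)}(X) = b_1^{(2)}(X, \partial X) = 0$. Since $\chi(X) = 0$, we have $b_2^{(2)}(X) = b_1^{(2)}(X)$.

Suppose the group of the link exterior in $Y$ has $g$ generators. It surjects onto $\pi_1(X)$, so $b_1^{(2)}(X) \leq g$. Hence $|\sign^{(2)}(X)| \leq g$, while $\sign(X) = 0$. Apply (R2) and Theorem~\ref{thm:twist}.
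\end{proof}

\subsection{The zero-surgery on a cable}
Put $M = M_{K_{p,1}}$. The torus $T = \partial E_K$ separates $M$ into $E_K$ and a piece $Z$, obtained by surgery on the cable inside a tubular neighborhood of $K$.

Remove from this neighborhood thin neighborhoods of its core and of the cable. What remains is $\Sigma \times S^1$, where $\Sigma$ is a pair of pants and the fiber is $f = p\lambda + \mu$. As a section we take the annulus $\lambda \times I$ running from $T$ to the core, punctured once by the cable. Call its oriented boundary curves $q_0$, $q_1$, and $q_2$. Here $q_0 = \lambda$, the curve $q_1$ is the reversed longitude of the core, and $q_2$ is the meridian of the cable. The meridian of $K$ on $T$, the meridian of the core, and the Seifert longitude of the cable are respectively
\begin{equation}\label{eq:slopes}
f - p q_0, \qquad f + p q_1, \qquad f - p q_2.
\end{equation}

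\begin{lem}\label{lem:longitude}
There is an integer $p_0$, depending only on $K$, such that for $p \geq p_0$ the curve $\lambda$ is null-homotopic in every ribbon filling of $M$.
\end{lem}
\begin{proof}
Let $Y$ be the closed manifold obtained by gluing $E_K$ and two solid tori to $\Sigma \times S^1$ as in \eqref{eq:slopes}, but with $p = 0$. Frame the curves $q_i \subset Y$ by the tori on which they lie. Surgery with coefficient $1/e$ on $q_i$ reglues that torus by the $e$th power of a Dehn twist along $q_i$. The three pairs $(q_i, f)$ orient $\partial(\Sigma \times S^1)$ consistently. So \eqref{eq:slopes} shows that $M = Y(\epsilon p, -\epsilon p, \epsilon p)$ for a fixed sign $\epsilon$.

Let $X$ be a ribbon filling of $M$. The curves $q_2$ and $q_1 = -q_0 - q_2$ generate $H_1(M) \cong H_1(X) = \ZZ$, so both have infinite order in $\pi_1(X)$. Their terms in Lemma~\ref{lem:ribbonbound} therefore cancel. If $d$ is the order of $\lambda$, we are left with $p\, |s(d)| \leq C'$. Since $|s(d)| \geq 1/4$ for $d \neq 1$, any $p_0 > 4C'$ will do.
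\end{proof}

\section{Reduction to the companion}\label{sec:4}

Throughout this section, $X$ is a ribbon filling of $M = M_{K_{p,1}}$ in which $\lambda$ is null-homotopic. Put $G = \pi_1(X)$. The transfinite derived series $G^{(\alpha)}$ stabilizes at a perfect subgroup. Let $\Gamma$ be the quotient of $G$ by this subgroup, and let $\widetilde X$ be the corresponding cover.

We use Strebel's class $D(R)$ \cite{strebel}, where $R$ is $\ZZ$ or $\ZZ/q$ with $q$ prime. A group $A$ lies in $D(R)$ if a map of projective $RA$-modules is injective whenever the induced map on $A$-coinvariants is injective. Strebel proved that $D(R)$ contains every group admitting a transfinite descending normal series with torsion-free abelian factors. The next lemma is his argument for $E$-groups, applied to $X$.

\begin{lem}\label{lem:acyclic}
The group $\Gamma$ is torsion-free, and $\widetilde X$ has the integral homology of a point.
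\end{lem}
\begin{proof}
For $i \geq 3$ and any $\ZZ G$-module $B$, we have $H^i(X;B) \cong H_{4-i}(X,M;B) = 0$. Hence $C_*(X;\ZZ G)$ is chain homotopy equivalent to a complex $C_2 \to C_1 \to C_0$ of projective modules. Since $H_2(X;R) = 0$, the map $C_2 \to C_1$ is injective after tensoring with the trivial module $R$. Therefore $H_2(X;RA) = 0$ for every quotient $A$ of $G$ lying in $D(R)$.

Suppose inductively that $G^{(\beta)}/G^{(\beta+1)}$ is torsion-free for all $\beta < \alpha$. Then $A = G/G^{(\alpha)}$ lies in each $D(R)$, so $H_2(X;(\ZZ/q)A) = 0$ for all primes $q$. By the universal coefficient theorem, $H_1(X;\ZZ A) = G^{(\alpha)}/G^{(\alpha+1)}$ is torsion-free. This completes the induction.

It follows that $\Gamma$ is torsion-free and lies in $D(\ZZ)$, so $H_i(\widetilde X) = 0$ for $i \geq 2$. Finally, $H_1(\widetilde X) = 0$ because $\pi_1(\widetilde X)$ is perfect.
\end{proof}

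In particular, $H_*(\Gamma) \cong H_*(X) \cong H_*(S^1)$, and $\Gamma$ is of type $FP$. Let $H \leq \Gamma$ be the image of $\pi_1(E_K)$. Since $\lambda$ dies, $H$ is a quotient of $\pi_1(M_K)$. Let $y \in \Gamma$ be the image of $q_2$. By \eqref{eq:slopes} and the relation $q_0 q_1 q_2 = 1$, the image of $\pi_1(Z)$ is the infinite cyclic group $\langle y \rangle$. The image of $\pi_1(T)$ is generated by $\mu = y^p$.

\begin{lem}\label{lem:split}
The natural map $H *_{\mu = y^p} \langle y \rangle \to \Gamma$ is an isomorphism.
\end{lem}
\begin{proof}
The boundary $\widetilde M$ of $\widetilde X$ is connected, since $\pi_1(M)$ surjects onto $\Gamma$. The preimage of $T$ in $\widetilde M$ is a union of open cylinders. The group $\Gamma$ acts on the dual graph with quotient a single edge. The edge stabilizer is $\langle \mu \rangle$, and the vertex stabilizers are $H$ and $\langle y \rangle$. By Bass--Serre theory, it suffices to show that this graph is a tree.

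If it is not, then some loop $\gamma \subset \widetilde M$ crosses some cylinder exactly once. After translating, we may assume that this cylinder is stabilized by $\langle \mu \rangle$. It is then the full preimage of a torus $T'$ in the boundary of $X' = \widetilde X/\langle \mu \rangle$. The image $\gamma'$ of $\gamma$ meets $T'$ once.

By Lemma~\ref{lem:acyclic}, $\gamma$ is null-homologous in $\widetilde X$, so $\gamma'$ is null-homologous in $X'$. The same lemma gives $H_2(X') = H_2(\langle \mu \rangle) = 0$, so $T'$ is null-homologous in $X'$ as well. But two cycles in $\partial X'$ that both bound in $X'$ have intersection number zero. This is a contradiction.
\end{proof}

Let $\Gamma_p$ be the kernel of $\Gamma \to H_1(\Gamma) = \ZZ \to \ZZ/p$. By Lemma~\ref{lem:split}, it is the amalgam of the $p$ groups $y^i H y^{-i}$, for $0 \leq i < p$, along their common subgroup $\langle \mu \rangle$. Each of these groups abelianizes to $\langle \mu \rangle$. So there is a retraction
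\begin{equation}\label{eq:retraction}
\kappa \colon \Gamma_p \to H
\end{equation}
which is the identity for $i = 0$ and is abelianization onto $\langle \mu \rangle$ for $i > 0$.

\begin{lem}\label{lem:filling}
We have $H_*(H) \cong H_*(S^1)$. Moreover, $M_K$ bounds a compact connected spin $4$-manifold $W$ of signature zero such that $\pi_1(M_K) \to H$ extends to a homomorphism $\pi_1(W) \to H$ with perfect kernel.
\end{lem}
\begin{proof}
The group $H_1(H)$ is infinite cyclic, generated by $\mu$. The Mayer--Vietoris sequence of Lemma~\ref{lem:split} gives $H_i(H) \cong H_i(\Gamma) = 0$ for $i \geq 2$.

Next we show that $\mathrm{Arf}(K) = 0$. Let $h$ be the order of the module $H_1(H;\Q[\mu^{\pm1}])$. The same sequence with coefficients in $\Q[t^{\pm1}]$ gives
\[
H_1(X;\Q[t^{\pm1}]) \cong \Q[t^{\pm1}] \otimes_{\Q[\mu^{\pm1}]} H_1(H;\Q[\mu^{\pm1}]), \qquad \mu = t^p.
\]
This module has order $h(t^p)$. It is also the quotient of the rational Alexander module of $K_{p,1}$ by a Lagrangian of the Blanchfield form. Hence $\Delta_K(t^p) \doteq h(t^p)h(t^{-p})$, and so $\Delta_K(t) \doteq h(t)h(t^{-1})$. By Gauss's lemma, $|\Delta_K(-1)|$ is an odd square. Thus $\mathrm{Arf}(K) = 0$.

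The homology equivalence $BH \to S^1$ identifies $\Omega_3^{\mathrm{Spin}}(BH)$ with $\Omega_3^{\mathrm{Spin}}(S^1) = \ZZ/2$. The class of $M_K$ in this group is $\mathrm{Arf}(K)$. So $M_K$ bounds a connected spin manifold $W$ over $H$.

By \eqref{eq:retraction}, $H$ is a retract of a finite-index subgroup of $\Gamma$, and is therefore of type $FP_2$. Hence $H_1(W;\ZZ H)$ is a finitely generated $\ZZ H$-module. Finitely many spin surgeries on circles kill this module, which makes the kernel of $\pi_1(W) \to H$ perfect.

Now $H_1(M_K) \cong H_1(W)$, so the ordinary intersection form of $W$ is unimodular and even. Summing with copies of the $E_8$-manifold \cite{fq}, suitably oriented, makes the signature zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:5}

We will compare $W$ with $X$ using the following homological form of Kreck's stable classification argument \cite{kreck}.

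\begin{lem}\label{lem:stable}
Let $A$ be a torsion-free group with $H_*(A) \cong H_*(S^1)$. Let $W_0$ and $W_1$ be compact connected spin $4$-manifolds over $A$ which have the same signature and the same boundary as spin manifolds over $A$. Suppose that the $A$-cover of each is connected and has trivial first homology. Then their intersection forms over $\ZZ A$ become isometric after adding hyperbolic forms.
\end{lem}
\begin{proof}
The group $\Omega_4^{\mathrm{TopSpin}}(BA) \cong \Omega_4^{\mathrm{TopSpin}}(S^1) \cong \ZZ$ is detected by the signature. So there is a connected spin cobordism over $A$ from $W_0$ to $W_1$, relative to the boundary. It has a handle decomposition \cite[Theorem 9.1]{fq}, which we may take to have no $0$- or $5$-handles.

Since $\pi_1(W_0) \to A$ is onto, each $1$-handle is traversed once by a circle that is trivial in $A$ and avoids the other $1$-handles. Spin surgery on this circle trades the handle for a $3$-handle. We remove the $4$-handles in the same way from the other end. The middle level is then obtained from each $W_i$ by spin surgeries on circles that are trivial in $A$.

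It remains to check that one such surgery adds a hyperbolic plane. The circle is null-homologous in the cover. Hence the belt sphere $S$ of the surgery has a dual class $D$ over $\ZZ A$, and the old form is isometric to $S^\perp/\langle S \rangle$. The new form is therefore the orthogonal sum of the old form and the span of $S$ and $D$. The class $S$ has square zero. The square of $D$ is $a + \bar a$ for some $a$, so $S$ and $D - aS$ are a hyperbolic pair. The new cover again has trivial first homology, so the argument can be repeated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $p_0$ from Lemma~\ref{lem:longitude}. Let $p \geq p_0$, and let $X$ be the exterior of a homotopy ribbon disk for $K_{p,1}$. Then $\lambda$ is null-homotopic in $X$, so Section~\ref{sec:4} applies. Let $W$ be as in Lemma~\ref{lem:filling}, and let $\Phi$ be its intersection form over $\ZZ H$. By Lemma~\ref{lem:criterion}, it suffices to show that $\Phi$ is stably hyperbolic.

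The $(p,1)$-cable of the unknot is unknotted. Hence filling $Z$ with a solid torus along $\lambda$ gives $S^1 \times S^2$, and the core of this solid torus represents $p$ times a generator. Form
\[
W^+ = W \cup (S^1 \times B^3)
\]
by identifying this solid torus with the surgery solid torus of $M_K$. Then $\partial W^+ = E_K \cup Z = M$, and $\sign(W^+) = 0$. The homomorphism $\pi_1(M) \to \Gamma$ extends over $W^+$. One of the two spin structures on $W$ extends over $W^+$. The resulting spin structure on $M$ extends over $X$, since $X$ is a homology circle and $H_1(M) \cong H_1(X)$.

By Lemma~\ref{lem:split}, the $\Gamma$-cover of $W^+$ is a tree of spaces. Its vertex spaces are copies of the $H$-cover of $W$ and copies of $\R \times B^3$, and its edge spaces are copies of $\R \times D^2$. So this cover is connected, has trivial first homology, and has intersection form $\ZZ\Gamma \otimes_{\ZZ H} \Phi$. On the other hand, $H_2(X;\ZZ\Gamma) = 0$ by Lemma~\ref{lem:acyclic}. Lemma~\ref{lem:stable} now shows that $\ZZ\Gamma \otimes_{\ZZ H} \Phi$ is stably hyperbolic.

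Restrict this form to $\Gamma_p$, and then push it forward along the retraction $\kappa$ of \eqref{eq:retraction}. Both operations preserve hyperbolic forms. The restriction is the orthogonal sum of $p$ copies of $\Phi$, induced from the subgroups $y^i H y^{-i}$. Put $\Phi_0 = \ZZ[\mu^{\pm1}] \otimes_{\ZZ H} \Phi$. We conclude that
\begin{equation}\label{eq:descent}
\Phi \oplus \big( \ZZ H \otimes_{\ZZ[\mu^{\pm1}]} \Phi_0 \big)^{\oplus (p-1)}
\end{equation}
is stably hyperbolic.

In particular, $\Phi$ is an orthogonal summand of a hyperbolic form, so it is a nonsingular form on a finitely generated projective module. It is even because $W$ is spin. Projective modules over $\ZZ[\mu^{\pm1}]$ are free, so $\Phi_0$ is a nonsingular even form on a free module. By \eqref{eq:coinv}, its signature at $\mu = 1$ is $\sign(W) = 0$. Shaneson's splitting $L_4(\ZZ[\ZZ]) \cong L_4(\ZZ)$ \cite{shaneson} says that such a form is stably hyperbolic. By \eqref{eq:descent}, so is $\Phi$.
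\end{proof}

For the second theorem we use the one-curve case of \cite[Theorem 1.5]{cft}. Let $D$ be a locally flat slice disk for a knot $R$, and let $\eta \subset S^3 - R$ be a curve which is unknotted in $S^3$ and null-homotopic in $B^4 - D$. Then infecting $R$ along $\eta$ by any knot yields a topologically slice knot.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $T_n = T_{2,2n+1}$. Let $u$, $m$, and $c$ be as in \eqref{eq:torus}, and view $m$ and $c$ as curves in $E_u \subset Y = M_{P(u)}$. The same two surgeries turn $E_u$ into $E_{T_n}$, respecting the meridian and the Seifert longitude. Hence $M_{P(T_n)} = Y(4n,-n)$.

Suppose that $P(T_n)$ bounds a homotopy ribbon disk $D$. Let $d$ and $d'$ be the orders in $\pi_1(B^4 - D)$ of the longitudes of $m$ and $c$. Lemma~\ref{lem:ribbonbound} gives
\[
n\, |4 s(d) - s(d')| \leq C',
\]
where $C'$ depends only on $P$. If $d \neq 1$, then $|4s(d) - s(d')| \geq 1 - 1/3$. So $d = 1$ once $n > 3C'/2$. That is, the meridian $\eta$ of the companion $T_n$ is null-homotopic in $B^4 - D$.

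Now let $J$ be any knot. Infecting $P(T_n)$ along $\eta$ by $-T_n \# J$ gives $P(T_n \# {-T_n} \# J)$. This knot is topologically slice by \cite{cft}, and it is concordant to $P(J)$.
\end{proof}

\begin{rem}\label{rem:smallp}
The size of $p$ is used only in Lemma~\ref{lem:longitude}. For every $p \geq 2$, the proof shows that $K$ is infinitely solvable if $K_{p,1}$ bounds a homotopy ribbon disk in whose complement $\lambda$ is null-homotopic.
\end{rem}

\begin{rem}\label{rem:surgery}
To turn $W$ into a slice disk exterior, one would have to remove its hyperbolic form by surgery. The group $H$ is not known to be good in the sense of \cite{fq}, and a recent preprint \cite{openai} asserts that no group containing a nonabelian free group is good. We do not know whether the hypothesis of Theorem~\ref{thm:main1} forces $K$ to be topologically slice.
\end{rem}

\end{document}
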